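\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Instability and mixing in the Novikov equation]{$H^1$ instability of peakons and topological mixing\\ in the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peakons of the Novikov equation are known to be orbitally stable in $H^1$ when the momentum has one sign or the gradient of the datum is under control. We prove that without such a restriction they are unstable, and so is every other nonzero solution. In fact the conservative flow of this integrable equation is topologically mixing on each energy sphere of $H^1$: an arbitrarily small perturbation of any profile evolves to a state arbitrarily close to any other profile of the same energy. We also prove that the peakon is orbitally stable in $H^1\cap W^{1,p}$ if and only if $p=4$, and that for $p<4$ a generic datum in this space has no weak solution.
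\end{abstract}

\maketitle

\section{Introduction}

The Novikov equation \cite{Nov}
\[
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},
\]
is a cubic relative of the Camassa--Holm (CH) equation \cite{CH}, and it is completely integrable \cite{HW}. In terms of $G(x)=\frac12e^{-|x|}$ it reads
\begin{equation}\label{nov}
u_t+u^2u_x+Q=0,\qquad Q:=G_x*\left(\tfrac32uu_x^2+u^3\right)+\tfrac12G*u_x^3 .
\end{equation}
It is invariant under $u\mapsto\rho u(\rho^2t,x)$ for real $\rho\ne0$ and under $u\mapsto u(-t,-x)$. Its solitary waves are the \emph{peakons} and \emph{antipeakons}
\[
\pm\sqrt c\,\varphi(x-ct),\qquad \varphi(x):=e^{-|x|},\qquad c>0,
\]
and smooth solutions conserve
\[
E(u):=\int_\R(u^2+u_x^2)\,dx,\qquad F(u):=\int_\R\left(u^4+2u^2u_x^2-\tfrac13u_x^4\right)dx .
\]
For $p\ge2$ we write $X_p:=H^1(\R)\cap W^{1,p}(\R)$, with norm $\|u\|_{H^1}+\|u_x\|_{L^p}$. A solution is called \emph{smooth} if it is continuous in time with values in every $H^s$.

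\subsection{Previous works}

Smooth solutions exist locally and persist as long as $u_x$ stays bounded \cite{WY}. They break in finite time exactly when the initial momentum changes sign \cite{LLY}. Chen, Chen and Liu continued them past breaking as \emph{conservative} solutions. These are the weak solutions for which $u_x^4\,dx$ is the absolutely continuous part of a weakly continuous family of measures obeying the same balance law as in the smooth case.

\begin{thmA}[\cite{CCL}]
Every $u_0\in X_4$ generates a unique global conservative solution $u(t)=S_tu_0\in X_4$. It is continuous, and $E(u(t))=E(u_0)$ and $F(u(t))\ge F(u_0)$ for all $t\geq0$. If the data converge in $X_4$, the solutions converge uniformly on bounded sets.
\end{thmA}

By uniqueness, $S_tu_0$ agrees with the smooth solution while the latter exists. Since $E$ is conserved, the maps $t\mapsto S_tu_0\in H^1$ and $S_t:X_4\to H^1$ are continuous.

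CH peakons are orbitally stable in $H^1$ with no side condition on the perturbation \cite{CS}, even after breaking \cite{GLW}. For the Novikov peakons, orbital stability \cite{LLQ} and asymptotic stability \cite{CLWX,Pal} in $H^1$ were proved for nonnegative momentum. Chen, Di and Liu \cite{CDL} removed the sign condition for strong solutions. They obtained stability in $X_4$, and an $H^1$ estimate with a constant that depends on $\|u_{0x}\|_{L^\infty}$. Chen and Pelinovsky \cite{CP} extended that estimate to peaked perturbations, showed that the linearized flow preserves the $H^1$ norm (see also \cite{Laf}), and proved nonlinear instability in $W^{1,\infty}$.

All of these nonlinear $H^1$ results use some control of the gradient beyond the energy, and they leave open whether it is needed. The same question arises for Theorem A, since \eqref{nov} already makes sense in $X_3$, as noted in \cite{CP}. The closest negative results are those of Himonas, Holliman and Kenig \cite{HHK}. From a rapid peakon--antipeakon collision they obtained norm inflation in $H^s$ for $5/4<s<3/2$, and nonuniqueness of weak solutions for $s<5/4$.

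\subsection{Main results and methodology}

Our main result says that, in the topology of $H^1$, the flow keeps no information about the datum other than its energy.

\begin{theorem}[Topological mixing]\label{thm mix}
Let $2\le p<4$, and let $u_0\in X_p$ and $u_1\in H^1$ satisfy $E(u_0)=E(u_1)>0$. For every $\eps>0$ there is $L>0$ with the following property. Whenever $T>0$, $b\in\R$ and $T+|b|\ge L$, there is $\tilde u_0\in C_c^\infty(\R)$ with $E(\tilde u_0)=E(u_0)$ such that
\[
\|\tilde u_0-u_0\|_{X_p}<\eps,\qquad \|S_T\tilde u_0-u_1(\cdot-b)\|_{H^1}<\eps .
\]
\end{theorem}

Take $b=0$. For any two nonempty open subsets $\mathcal O_0,\mathcal O_1$ of a sphere $\{E=\mathrm{const}\}\subset H^1$, the set $S_T(\mathcal O_0\cap X_4)$ meets $\mathcal O_1$ for all large $T$. This is topological mixing. It implies that every conserved functional which is continuous in $H^1$ is a function of $E$.

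Take instead $|b|$ large. Then the target is reached, up to a translation, at any prescribed time $T>0$, however small. Hence no nonzero solution is stable in $H^1$, even modulo translations, and $S_T$ is discontinuous in $H^1$ at every nonzero datum.

We call the peakon \emph{orbitally stable in $X_p$} if
\[
\sup_{t\ge0}\,\inf_{b\in\R}\|S_tu_0-\varphi(\cdot-b)\|_{X_p}\to0\quad\text{as } u_0\in X_4 \text{ tends to }\varphi\text{ in }X_p .
\]
The next theorem decides when this holds, and shows that the instability occurs before any wave breaks.

\begin{theorem}[Stability and instability of peakons]\label{thm peak}
Let $2\le p<\infty$. The peakon is orbitally stable in $X_p$ if and only if $p=4$. For $p\neq4$ and every $\eps>0$, there is a smooth solution on an interval $[0,t_0]$ with $\|u(0)-\varphi\|_{X_p}<\eps$ and the following properties.
\begin{enumerate}
\item[(i)] If $p<4$, then $t_0<\eps$, $\|u(t_1)\|_{L^\infty}<\eps$ for some $t_1<t_0$, and $\|u(t_0)+\varphi\|_{H^1}<\eps$.
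\item[(ii)] If $p>4$, then $\|u_x(t_0)\|_{L^p}>1/\eps$.
\end{enumerate}
\end{theorem}

The case $p=\infty$ is treated in \cite{CP}. For $p=4$ the theorem only extends the stability result of \cite{CDL} past breaking; it shows that the range of $p$ in Theorem \ref{thm mix} is sharp.

The exponent $4$ is also the threshold for existence. By a \emph{weak solution} on $[0,T]$ we mean any distributional solution of \eqref{nov} in $L^\infty(0,T;H^1)\cap L^3(0,T;W^{1,3})$. No conservation law or admissibility condition is imposed.

\begin{theorem}[Nonexistence]\label{thm non}
If $u_0\in H^1$ is the initial value of a weak solution on some interval $[0,T]$ with $T>0$, then $(u_0u_{0x})_+$ is locally in $L^4$ on the set $\{u_0\ne0\}$. For $2\le p<4$, the data that admit a weak solution form a meagre subset of $X_p$.
\end{theorem}

For example, $\varphi+\eps x_+^{3/4}e^{-x}$ has no weak solution for any $\eps>0$, although it lies in $X_p$ for all $p<4$ and in $H^s$ for all $s<5/4$. Note that $H^{5/4}\subset X_4$.

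The mechanism behind Theorem \ref{thm mix} is as follows. A very thin and steep ripple can be negligible in $X_p$ for $p<4$ and still carry a large measure $u_x^4\,dx\approx4R^2\nu$. On the time scale $1/R$ the whole solution then oscillates like a linear string with mass distribution $\nu$, and we are free to choose $\nu$. In Section \ref{sec lin} we design a string for which two given, well separated profiles lie close to one invariant torus, with equal energy in all modes. The transfer between the two profiles is the familiar tunnelling between resonant wells.

In Section \ref{sec nonlin} we follow the nonlinear solution over times of order one, which contain of order $R$ oscillations. Using the Lax pair through wave breaking, we show that a string with equal energy in all modes moves rigidly at a constant speed. This motion brings the target to its prescribed position. Theorems \ref{thm peak} and \ref{thm non} are proved in Sections \ref{sec peak} and \ref{sec non}.

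\begin{remark}
The Lax pair is due to Hone and Wang \cite{HW}, and the evolution of the spectral data of multipeakons to Hone, Lundmark and Szmigielski \cite{HLS}. Kardell and Lundmark found that complex eigenvalues whose reciprocals share a real part produce travelling peakon--antipeakon clusters; see the survey \cite{LS}. Our solutions behave like such clusters at very high frequency. The idea of inserting the concentrated part of a conserved measure into the spectral problem was used for CH by Eckhardt and Kostenko \cite{EK}. The second identity in \eqref{J} below is a version of the rank-one identity used for strong solutions in \cite{LLY}.
\end{remark}

\begin{remark}
In Theorem \ref{thm mix} the target is approximated in $H^1$ only, and the solutions are allowed to break before time $T$. We do not claim mixing within the class of solutions that remain smooth.
\end{remark}

\section{Linear analysis}\label{sec lin}

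In this section we introduce the string that governs the fast oscillations and construct the strings needed for Theorem \ref{thm mix}. The inner product of $H^1$ is denoted by $\langle\cdot,\cdot\rangle$, so that $\langle f,G(\cdot-x)\rangle=f(x)$.

\subsection{Derivation of the string problem}

Put
\[
P:=G*\left(\tfrac32uu_x^2+u^3\right)+\tfrac12G_x*u_x^3,\qquad g:=u^3-P .
\]
The slope $w=u_x$ satisfies
\begin{equation}\label{w}
w_t+u^2w_x=-\tfrac12uw^2+g .
\end{equation}
For smooth solutions this gives $(w^3)_t+(u^2w^3)_x=\frac12uw^4+3gw^2$. If $w^4dx\approx4R^2\nu$ with $R\gg1$, the leading terms are $u_t\approx-\frac12G*w^3$ and $(w^3)_t\approx2R^2u\nu$. We are led to
\[
u_{tt}+R^2A_\nu u=0,\qquad A_\nu f:=G*(f\nu).
\]
This formal computation serves only as motivation.

Let $\nu$ be a finite nonnegative measure with compact support. Since $\langle A_\nu f_1,f_2\rangle=\int f_1f_2\,d\nu$, the operator $A_\nu$ is compact, self-adjoint and nonnegative on $H^1$. Its rank is the number of points in the support of $\nu$. For $\kappa\in\mathbb C$ define $\Phi_\nu$ and $D_\nu$ by
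\begin{equation}\label{Phi}
\begin{aligned}
\Phi_\nu(x,\kappa)&=e^x+\kappa^2\int_{-\infty}^x\sinh(x-s)\Phi_\nu(s,\kappa)\,d\nu(s),\\
D_\nu(\kappa)&=1+\frac{\kappa^2}2\int_\R e^{-s}\Phi_\nu(s,\kappa)\,d\nu(s).
\end{aligned}
\end{equation}
Then $\Phi_\nu''=\Phi_\nu+\kappa^2\Phi_\nu\nu$, and to the right of the support $\Phi_\nu-D_\nu e^x$ is a multiple of $e^{-x}$. Thus $\omega^2>0$ is an eigenvalue of $A_\nu$ if and only if $D_\nu(-i/\omega)=0$. In that case it is simple, with the real eigenfunction $\Phi_\nu(\cdot,-i/\omega)$. On either side of the support, an eigenfunction is a \emph{nonzero} multiple of the decaying exponential.

Suppose that $\nu_n\rightharpoonup\nu$, with supports in a fixed compact set, and that $\kappa_n\to\kappa$. Then
\begin{equation}\label{cont}
\Phi_{\nu_n}(\cdot,\kappa_n)\to\Phi_\nu(\cdot,\kappa)\ \text{ in }H^1_{\rm loc},\qquad D_{\nu_n}(\kappa_n)\to D_\nu(\kappa).
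\end{equation}
Indeed, Gronwall's inequality bounds the derivatives $\Phi_{\nu_n}'$ in $BV_{\rm loc}$, and every limit solves the Volterra equation in \eqref{Phi}.

\subsection{Spectral data}

An \emph{$N$-string} is a measure $\nu=\sum_{j=1}^N\nu_j\delta_{x_j}$ with $x_1<\dots<x_N$ and $\nu_j>0$. Its \emph{frequencies} $\omega_1>\dots>\omega_N>0$ are the square roots of the nonzero eigenvalues of $A_\nu$. Its \emph{modes} $\psi_k$ are corresponding real eigenfunctions of unit norm, with any choice of signs. They form an orthonormal basis of the span of the functions $G(\cdot-x_j)$. We put
\[
\Phi_k:=\Phi_\nu(\cdot,-i/\omega_k),\qquad \gamma_k:=\|\Phi_k\|_{H^1}.
\]
Since $D_\nu$ is a polynomial of degree at most $N$ in $\kappa^2$, we have $D_\nu(\kappa)=\prod_k(1+\kappa^2\omega_k^2)$. The next lemma goes back to Stieltjes; see \cite{BSS}.

\begin{lemma}\label{lem inv}
An $N$-string is determined by the numbers $(\omega_k,\gamma_k)_{k\le N}$. The $N$-strings with rationally independent frequencies are dense among all $N$-strings.
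\end{lemma}

\begin{proof}
Let $d_j=x_{j+1}-x_j$ and $d_0=d_N=\infty$. The Jacobi matrix with entries
\[
\mathsf J_{jj}=\frac{\coth d_{j-1}+\coth d_j}{\nu_j},\qquad \mathsf J_{j,j+1}=\mathsf J_{j+1,j}=-\frac1{\sqrt{\nu_j\nu_{j+1}}\,\sinh d_j}
\]
has eigenvalues $\omega_k^{-2}$ and unit eigenvectors $(\sqrt{\nu_j}\,\psi_k(x_j)/\omega_k)_j$. We have $|\psi_k(x_1)|=e^{x_1}/\gamma_k$. The identities $\sum_k\psi_k(x_1)^2=G(0)$ and $\sum_k\nu_1\psi_k(x_1)^2/\omega_k^2=1$ therefore determine $x_1$, $\nu_1$ and the spectral measure of $\mathsf J$ at the first coordinate. This measure determines $\mathsf J$, whose entries give $d_1,\nu_2,d_2,\dots$ in turn.

The map $(x_j,\nu_j)\mapsto(\omega_k,\gamma_k)$ is thus a continuous injection of an open subset of $\R^{2N}$ into $\R^{2N}$. It is open by invariance of domain, which proves the second claim.
\end{proof}

\subsection{Two profiles on one torus}

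We first divide the energy of one profile equally among $n$ orthonormal functions.

\begin{lemma}\label{lem equi}
Let $u\in C_c^\infty(\R)$ and $E=E(u)>0$. For each $n$ there are points $x_1<\dots<x_n$ and orthonormal functions $\chi_1,\dots,\chi_n$, obtained up to signs from $G(\cdot-x_1),\dots,G(\cdot-x_n)$ by the Gram--Schmidt process, such that
\[
u_n:=\sqrt{E/n}\,\sum_{k=1}^n\chi_k\to u\quad\text{in }X_4\quad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
The operator $1+\partial_x$ is an isometry of $H^1$ onto $L^2$, and it sends $G(\cdot-y)$ to $e^{x-y}\mathbf 1_{x<y}$. Let $\phi=u+u'$ and $x_0=-\infty$. Choose the points $x_k$ in the convex hull $K$ of the support of $\phi$, so that $\int_{K_k}\phi^2=E/n$ on each interval $K_k=(x_{k-1},x_k)$. Then
\[
(1+\partial_x)\chi_k=\pm\, e^x\mathbf 1_{K_k}/\|e^x\|_{L^2(K_k)} .
\]
Choose the signs so that $b_k:=\langle u,\chi_k\rangle\ge0$. Since $b_k\le\sqrt{E/n}$,
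\[
\|u-u_n\|_{H^1}^2\le2\Big(E-\sum_kb_k^2\Big)=2\sum_k\min_{s\in\R}\|\phi-se^x\|^2_{L^2(K_k)} .
\]
The intervals of length at most $\delta$ contribute $O(\delta^2)$ to the last sum, because $e^{-x}\phi$ is Lipschitz. There are at most $1+|K|/\delta$ other intervals, and each contributes at most $E/n$. Hence $u_n\to u$ in $H^1$.

On $K_k$ we also have $|(1+\partial_x)u_n|^2\le C(E/n)\max(1,|K_k|^{-1})\le C(E+\|\phi\|_{L^\infty}^2)$. So $u_n'$ is uniformly bounded, and the convergence holds in $X_4$.
\end{proof}

Next we realize these functions, approximately, as the modes of a string whose frequencies do not depend on the profile.

\begin{lemma}\label{lem hier}
Let $x_k$ and $\chi_k$ be as in Lemma \ref{lem equi}, with $n$ fixed. For all small $\eta>0$ there is an $n$-string on these points with $\omega_k^2=\eta^k$, whose modes can be chosen so that $\psi_k\to\chi_k$ in $X_4$ as $\eta\to0$.
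\end{lemma}

\begin{proof}
Set $\nu_j=\eta^j\mu_j$. The numbers $\omega_k^2$ are the eigenvalues of the matrix $(G(x_i-x_j)\nu_j)$. Their $k$th elementary symmetric function is the sum of its principal minors of order $k$, and so it equals
\[
\eta^{k(k+1)/2}\big(G_k\,\mu_1\cdots\mu_k+\eta\,\pi_k(\eta,\mu)\big).
\]
Here $G_k=\det(G(x_i-x_j))_{i,j\le k}>0$, and $\pi_k$ is a polynomial. The same symmetric function of $\eta,\dots,\eta^n$ is $\eta^{k(k+1)/2}(1+\eta\tilde\pi_k(\eta))$, with $\tilde\pi_k$ a polynomial. Equate the brackets for $k=1,\dots,n$. At $\eta=0$ this system has a positive solution $\mu$ with an invertible triangular Jacobian. The implicit function theorem gives the required masses.

In the identity $\psi_k=\eta^{-k}\sum_j\nu_j\psi_k(x_j)G(\cdot-x_j)$, the terms with $j>k$ are $O(\eta)$. So $\psi_k$ lies within $O(\eta)$ of the span of $\chi_1,\dots,\chi_k$. Orthonormality and induction on $k$ give $\psi_k\to\chi_k$ for a suitable choice of signs. All these functions lie in one finite-dimensional subspace of $X_4$.
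\end{proof}

\begin{proposition}\label{prop two}
Let $u_0,u_1\in C_c^\infty(\R)$ have the same energy $E>0$, and let $\eps>0$. For every sufficiently large $n$ there is $L_n$ with the following property. For each $d\in\R$ with $|d|\ge L_n$, there are a $2n$-string with rationally independent frequencies, modes $\psi_k$ of this string, and signs $\sigma_k=\pm1$ such that, with $a=\sqrt{E/(2n)}$,
\[
\Big\|a\sum_{k=1}^{2n}\psi_k-u_0\Big\|_{X_4}<\eps,\qquad \Big\|a\sum_{k=1}^{2n}\sigma_k\psi_k-u_1(\cdot-d)\Big\|_{X_4}<\eps .
\]
\end{proposition}

\begin{proof}
For large $n$, Lemmas \ref{lem equi} and \ref{lem hier} give $n$-strings $\nu^0,\nu^1$ with the \emph{same} frequencies $\omega_k$ and with modes $\psi_k^0,\psi^1_k$ such that
\[
\Big\|\sqrt{E/n}\sum_k\psi_k^i-u_i\Big\|_{X_4}<\eps/2,\qquad i=0,1 .
\]
Let $\nu=\nu^0+\nu^1(\cdot-d)$. Then $A_\nu=BB^*$, where $B:\R^{2n}\to H^1$ is given by $Be_k=\omega_k\psi_k^0$ and $Be_{n+k}=\omega_k\psi_k^1(\cdot-d)$.

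For large $|d|$ the two supports lie in disjoint intervals. Then $\langle\psi_j^0,\psi_k^1(\cdot-d)\rangle$ equals $2e^{-|d|}$ times the product of the coefficients of the two exponential tails that face each other. These coefficients are nonzero. Therefore
\[
B^*B=\begin{pmatrix}\Omega&0\\0&\Omega\end{pmatrix}+e^{-|d|}\begin{pmatrix}0&\mathsf C\\ \mathsf C^T&0\end{pmatrix},\qquad \Omega=\mathrm{diag}(\omega_k^2),
\]
where $\mathsf C$ depends only on the sign of $d$, and $\mathsf C_{kk}\ne0$.

The perturbation splits each double eigenvalue at first order. Hence the eigenvectors of $B^*B$ tend to $(e_k\pm e_{n+k})/\sqrt2$ as $|d|\to\infty$. Applying $B$, we see that the modes of $\nu$ are
\[
\psi_k^\pm=\tfrac1{\sqrt2}\big(\psi_k^0\pm\psi_k^1(\cdot-d)\big)+o(1)\quad\text{in }X_4 .
\]
Give $\psi_k^\pm$ the sign $\pm$. Both inequalities then hold for large $|d|$. The modes depend continuously on the string in $X_4$, so by Lemma \ref{lem inv} a small change of $\nu$ makes the frequencies rationally independent and preserves the inequalities.
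\end{proof}

\section{Nonlinear analysis}\label{sec nonlin}

We now write the conservative solutions along characteristics and extend the Lax pair to them. We then compute their limit as $R\to\infty$ and prove Theorem \ref{thm mix}.

\subsection{Conservative solutions along characteristics}

The solution of Theorem A is constructed in \cite[Sections 3--4]{CCL} from a semilinear system for $u$, the angle $\vartheta=2\arctan u_x$ and a positive density $\varrho$. We use the variables $\alpha+i\beta=\varrho^{1/4}e^{i\vartheta/2}$. For Lipschitz data $u_0\in X_4$ we may label the characteristics by their initial position $\xi$. The construction then takes the following form.

There are functions $y,U,\alpha,\beta$ of $(t,\xi)$ with $U=u(t,y)$, and with initial values $\xi$, $u_0$, $1$, $u_0'$. The function $\alpha$ is $C^1$ in time with values in $L^\infty$, and $U,\beta$ are $C^1$ in time with values in $L^2\cap L^\infty$. With $P,Q,g$ evaluated at $(t,y)$, they satisfy
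\begin{gather}
y_t=U^2,\qquad U_t=-Q,\qquad \alpha_t=\tfrac12U\beta,\qquad \beta_t=g\alpha,\label{lag t}\\
y_\xi=\alpha^4,\quad U_\xi=\alpha^3\beta,\quad P_\xi=Q\alpha^4-\tfrac12\alpha\beta^3,\quad Q_\xi=(P-U^3)\alpha^4-\tfrac32U\alpha^2\beta^2 .\label{lag x}
\end{gather}
For $0\le j\le3$, the measure $u_x^j\,dx$ is the image of $\alpha^{4-j}\beta^jd\xi$ under $y(t,\cdot)$. The two conservation laws are
\[
\int_\R(U^2\alpha^4+\alpha^2\beta^2)\,d\xi=E(u_0),\qquad \int_\R\left(U^4\alpha^4+2U^2\alpha^2\beta^2-\tfrac13\beta^4\right)d\xi=F(u_0).
\]
Consequently, if $E(u_0)\le C$ and $\|u_0'\|_{L^4}^4\le CR^2$ with $R\ge1$, then uniformly in time
\begin{equation}\label{bounds}
|U|+\int\alpha^2\beta^2d\xi=O(1),\quad \int\beta^4d\xi=O(R^2),\quad |P|+|Q|+\int|\alpha\beta^3|\,d\xi=O(R).
\end{equation}

\subsection{The Lax pair through wave breaking}

Assume in addition that $u_0'=u_0$ for $\xi<\xi_-$ and $u_0'=-u_0$ for $\xi>\xi_+$. For $\lambda\in\mathbb C$, let $(f,I,q)$ be the solution on $[\xi_-,\xi_+]$ of
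\begin{equation}\label{lax x}
\begin{gathered}
f_\xi=\alpha^2h,\qquad I_\xi=U\alpha^4f+\alpha\beta h,\qquad q_\xi=\alpha^4(f-\lambda UI)-\tfrac\lambda2\beta^2h,\\
h:=\alpha^2q+\lambda\alpha\beta I-\tfrac\lambda2\beta^2f,
\end{gathered}
\end{equation}
with
\begin{equation}\label{left}
(f,I,q)=e^y\left(1,\ U,\ 1-\tfrac\lambda2U^2\right)\quad\text{at }\xi=\xi_- .
\end{equation}
For smooth solutions this is the spectral problem $f-f_{xx}=\lambda m\int_{-\infty}^xmf$ of \cite{HW}. In the present form its coefficients stay bounded when the wave breaks. Define
\begin{gather*}
\D:=\tfrac12e^{-y}\left(f+q-\lambda UI-\tfrac\lambda2U^2f\right)\big|_{\xi_+},\qquad J:=(I+Uf)\big|_{\xi_+},\\
\N:=|f(\xi_-)|^2+|f(\xi_+)|^2+\int_{\xi_-}^{\xi_+}\big(\alpha^4|f|^2+|h|^2\big)\,d\xi .
\end{gather*}

\begin{lemma}\label{lem lax}
The entire function $\D(\lambda)$ does not depend on $t$. If $\lambda\neq0$, $\D(\lambda)=0$ and $\zeta=1/\lambda$, then
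\begin{equation}\label{J}
J(t)=e^{\zeta t}J(0),\qquad |J(t)|^2=2\,\N(t)\re\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_\pm=\beta\pm U\alpha$ and $Z_\pm=P\pm Q-\frac12U^3$. By \eqref{lag t} and \eqref{lag x},
\[
\partial_tY_\pm=\pm\tfrac12U^2Y_\pm-\alpha Z_\pm,\qquad \partial_\xi Z_\pm=\pm\alpha^4Z_\pm-\tfrac12\alpha Y_\pm^3 .
\]
As $Z_\pm$ is bounded, the second equation gives $|Z_+(\xi)|\le\frac12\int_\xi^\infty|\alpha Y_+^3|$ and $|Z_-(\xi)|\le\frac12\int^\xi_{-\infty}|\alpha Y_-^3|$. On bounded time intervals $Y_\pm$ is bounded in $L^2$. Gronwall's inequality in $L^\infty$ then shows that $Y_+$ remains zero for $\xi>\xi_+$, and $Y_-$ for $\xi<\xi_-$. Hence
\begin{equation}\label{ends}
g=\tfrac12U^3\pm Q\quad\text{at }\xi=\xi_\pm .
\end{equation}

For $\lambda\neq0$ we claim that
\begin{equation}\label{lax t}
f_t=UI,\qquad I_t=gf+\zeta(I-Uq),\qquad q_t=U^2f-\lambda gI .
\end{equation}
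We first check that \eqref{lax x} and \eqref{lax t} are compatible. Equations \eqref{lag t} and \eqref{lax t} give $h_t=\alpha\beta I+U^2\alpha^2f$, and \eqref{lag x} gives $g_\xi=3U^2\alpha^3\beta-Q\alpha^4+\frac12\alpha\beta^3$. Differentiating \eqref{lax x} in $t$, or \eqref{lax t} in $\xi$, we obtain in both cases
\begin{align*}
f_{t\xi}&=U^2\alpha^4f+\alpha^3\beta I+U\alpha\beta h,\\
I_{t\xi}&=(3U^2\alpha^3\beta-Q\alpha^4)f+(U^2\alpha^4+\alpha^2\beta^2)I+\left(\tfrac12U\beta^2+g\alpha^2\right)h,\\
q_{t\xi}&=(2U\alpha^3\beta-\lambda gU\alpha^4)f-\lambda g_\xi I+(U^2\alpha^2-\lambda g\alpha\beta)h .
\end{align*}
It follows that the difference of the two sides of \eqref{lax t} solves the linear system \eqref{lax x}. By \eqref{left} and \eqref{ends}, it vanishes at $\xi_-$. This proves the claim.

Evaluating \eqref{lax t} at $\xi_+$ and using \eqref{ends}, we find
\[
\D_t=0,\qquad J_t=\zeta\big(J-2Ue^y\D\big).
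\]
Finally, \eqref{lax x} implies
\[
\partial_\xi\left[\re(\zeta q\bar f)+\tfrac12|I|^2\right]=\big(\alpha^4|f|^2+|h|^2\big)\re\zeta .
\]
The bracket equals $|f|^2\re\zeta$ at $\xi_-$. If $\D=0$, it equals $\frac12|J|^2-|f|^2\re\zeta$ at $\xi_+$. Integration in $\xi$ completes the proof.
\end{proof}

\subsection{The high-frequency limit}

Given an $N$-string $\nu$ and a large $R$, we put a narrow tent at each atom:
\[
r_R(x):=e^R\sum_{j=1}^N\big(\ell_j-|x-x_j-\ell_j|\big)_+,\qquad \ell_j:=2R^2\nu_je^{-4R}.
\]
On $\Gamma_j:=[x_j,x_j+2\ell_j]$ we have
\begin{equation}\label{tent}
\int_{\Gamma_j}|r_R'|^p\,dx=4R^2\nu_j\,e^{(p-4)R}.
\end{equation}
In particular $r_R\to0$ in $X_p$ for $2\le p<4$, and $\|r_R\|_{H^1}=O(Re^{-R})$.

\begin{proposition}\label{prop limit}
Let $\nu$ be an $N$-string with frequencies $\omega_k$ and modes $\psi_k$. For $a>0$ put
\[
v=a\sum_{k=1}^N\psi_k,\qquad c=\frac{a^2}4,\qquad u^R(t)=S_t(v+r_R).
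\]
Suppose that, along a sequence $R\to\infty$, we have $0\le t_R\to T<\infty$ and $e^{iR\omega_kt_R}\to\sigma_k\in\{1,-1\}$ for every $k$. Then
\[
u^R(t_R)\to a\sum_{k=1}^N\sigma_k\psi_k(\cdot-cT)\quad\text{in }H^1 .
\]
\end{proposition}

\begin{proof}
Fix $\xi_-<x_1$ and $\xi_+>x_N$. For large $R$, both Lemma \ref{lem lax} and the bounds \eqref{bounds} apply to $u^R$. We take $\lambda=\kappa/R$, with $\kappa$ and $t$ in bounded sets. Integrals in $\xi$ are over $[\xi_-,\xi_+]$.

\medskip
{\bf Reduction to a string.} The points $y_\pm=y(t,\xi_\pm)$ are bounded, so $\int\alpha^4$ and $\int|\alpha^3\beta|$ are $O(1)$. Written out, \eqref{lax x} is
\begin{equation}\label{expanded}
\begin{aligned}
f_\xi&=\alpha^4q+\big\{\lambda\alpha^3\beta I-\tfrac\lambda2\alpha^2\beta^2f\big\},\\
I_\xi&=U\alpha^4f+\alpha^3\beta q-\tfrac\lambda2\alpha\beta^3f+\big\{\lambda\alpha^2\beta^2I\big\},\\
q_\xi&=\big(\alpha^4+\tfrac{\lambda^2}4\beta^4\big)f-\big\{\lambda U\alpha^4I+\tfrac\lambda2\alpha^2\beta^2q+\tfrac{\lambda^2}2\alpha\beta^3I\big\}.
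\end{aligned}
\end{equation}
By \eqref{bounds}, all coefficients are bounded in $L^1$, and those in braces are $O(1/R)$ in $L^1$. In particular $f,I,q=O(1)$.

Let $\nu^{R,t}$ be the image of the measure $\beta^4d\xi/(4R^2)$ on $[\xi_-,\xi_+]$ under $y(t,\cdot)$. It has bounded mass and is supported in $[y_-,y_+]$. Write $\Phi=\Phi_{\nu^{R,t}}(\cdot,\kappa)$. Let $(\tilde f,\tilde q)$ solve the first and third equations of \eqref{expanded} without the braces, with $\tilde f=\tilde q=e^{y_-}$ at $\xi_-$. Variation of constants and \eqref{Phi} give
\[
\tilde f=\Phi(y),\qquad \tilde q=\Phi'(y)\ \text{ a.e. on }\{\alpha\ne0\},\qquad (\tilde f+\tilde q)(\xi_+)=2e^{y_+}D_{\nu^{R,t}}(\kappa).
\]
By Gronwall's inequality, $f-\tilde f$ and $q-\tilde q$ are $O(1/R)$. Introduce the bilinear form
\[
[f_1,f_2]:=(f_1f_2)(y_-)+(f_1f_2)(y_+)+\int_{y_-}^{y_+}(f_1f_2+f_1'f_2')\,dx .
\]
We obtain
\begin{align}
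\D(\kappa/R)&=D_{\nu^{R,t}}(\kappa)+O(1/R),\label{a1}\\
\N&=[\Phi,\bar\Phi]+|\kappa|^2\int|\Phi|^2d\nu^{R,t}+O(1/R),\label{a2}\\
J&=[u^R(t),\Phi]-\frac\kappa{2R}\int\alpha\beta^3\,\Phi(y)\,d\xi+O(1/R).\label{a3}
\end{align}
For \eqref{a2} we used that $\lambda\alpha\beta I$ is $O(1/R)$ in $L^2$, and that the product of $\alpha^2q$ and $\lambda\beta^2\bar f$ is $O(1/R)$ in $L^1$. For \eqref{a3} we integrated the second equation of \eqref{expanded}.

Now consider a bounded sequence of times along which $\nu^{R,t}\rightharpoonup\nu^*$, $u^R(t)\rightharpoonup u^*$ in $H^1$, and $y_\pm$ converge. Suppose that $\D(\kappa^R/R)=0$ and $\kappa^R\to-i/\omega$ with $\omega>0$. By \eqref{cont} and \eqref{a1}, the limit $\Phi^*=\Phi_{\nu^*}(\cdot,-i/\omega)$ is a real eigenfunction of $A_{\nu^*}$. So $\omega^{-2}\int(\Phi^*)^2d\nu^*=\|\Phi^*\|_{H^1}^2$.

Outside the limiting interval $\Phi^*$ is a decaying exponential, so the limiting form $[\,\cdot\,,\Phi^*]$ coincides with $\langle\cdot,\Phi^*\rangle$. Moreover $\alpha\beta^3/R$ is real and bounded in $L^1$, so the real part of the second term in \eqref{a3} tends to zero. Therefore
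\begin{equation}\label{lim}
\N\to2\|\Phi^*\|^2_{H^1},\qquad \re J\to\langle u^*,\Phi^*\rangle .
\end{equation}

\medskip
{\bf The eigenvalues.} We compute $\D$ at $t=0$, where $y=\xi$, $\alpha=1$ and $\beta=v'+r_R'$. By \eqref{tent}, the integral of $|\beta|^s$ over $\Gamma_j$ is $O(R^2e^{-R})$ for $0\le s\le3$, and that of $\beta^4$ is $4R^2\nu_j+O(R^2e^{-R})$. Thus, up to an error $O(R^2e^{-R})$, crossing $\Gamma_j$ leaves $f$ and $I$ unchanged and adds $\kappa^2\nu_jf$ to $q$.

Let $\Delta(z,\lambda)$ be the value of $\D$ for the system \eqref{lax x}--\eqref{left} with $(y,U,\alpha,\beta)=(\xi,v,1,v')$, supplemented by the jumps $q(x_j+)-q(x_j-)=z\nu_jf(x_j)$. The function $\Delta$ is entire, is real for real arguments, and does not depend on $R$. Locally uniformly in $\kappa$,
\[
\D(\kappa/R)=\Delta(\kappa^2,\kappa/R)+O(R^2e^{-R}),\qquad \Delta(z,0)=\prod_k(1+z\omega_k^2).
\]
The zeros of the product are simple. By Rouch\'e's theorem and Taylor expansion, $\D(\kappa/R)$ has zeros
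\[
\kappa_k^R=-\frac i{\omega_k}+\frac{b_k}R+O(R^{-2}),\qquad b_k=-\frac{\Delta_\lambda}{2\Delta_z}(-\omega_k^{-2},0)\in\R .
\]
Since $b_k$ is real, the numbers $\zeta_k=R/\kappa_k^R$ satisfy
\begin{equation}\label{imz}
\im\zeta_k=R\omega_k+O(1/R).
\end{equation}

Let $J_k,\N_k$ denote $J,\N$ at these zeros. At $t=0$ we have $\nu^*=\nu$, $u^*=v$ and $\Phi^*=\Phi_k=s_k\gamma_k\psi_k$, where $s_k=\pm1$. At this time $\int|\alpha\beta^3|=O(1)$, so the second term in \eqref{a3} tends to zero. Hence
\begin{equation}\label{rez}
J_k(0)\to s_ka\gamma_k,\qquad \N_k(0)\to2\gamma_k^2,\qquad \re\zeta_k=\frac{|J_k(0)|^2}{2\N_k(0)}\to\frac{a^2}4=c .
\end{equation}
The last limit is the same for every $k$. This is where the equal amplitudes are used.

\medskip
{\bf Identification of the limit.} Take any subsequence along which the limits $\nu^*$ and $u^*$ exist at the times $t_R$ and $y_\pm$ converge. Since $\D$ is conserved, \eqref{a1} and \eqref{cont} give $D_{\nu^*}=D_\nu$. So $A_{\nu^*}$ has exactly $N$ nonzero eigenvalues, and $\nu^*$ is an $N$-string with frequencies $\omega_k$.

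For large $R$ we have $\re\zeta_k>0$, and \eqref{J} gives $\N_k(t)=e^{2t\re\zeta_k}\N_k(0)$. By \eqref{lim} and \eqref{rez}, the norming constants of $\nu^*$ are $\gamma_k^*=e^{cT}\gamma_k$. The translate $\nu(\cdot-cT)$ has the same frequencies and norming constants, because its eigenfunctions normalized as in \eqref{Phi} are $e^{cT}\Phi_k(\cdot-cT)$. Lemma \ref{lem inv} now yields
\[
\nu^*=\nu(\cdot-cT),\qquad \Phi_k^*=e^{cT}s_k\gamma_k\,\psi_k(\cdot-cT).
\]

By \eqref{J}, \eqref{imz} and \eqref{rez}, we have $J_k(t_R)\to\sigma_ke^{cT}s_ka\gamma_k$. Comparing with \eqref{lim}, we get
\[
\langle u^*,\psi_k(\cdot-cT)\rangle=a\sigma_k,\qquad k=1,\dots,N .
\]
On the other hand, $\|u^R(t_R)\|^2_{H^1}=E(v+r_R)\to Na^2$. Bessel's inequality forces $u^*=a\sum_k\sigma_k\psi_k(\cdot-cT)$, and the convergence is strong because the norms converge. The limit does not depend on the subsequence.
\end{proof}

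\subsection{Proof of mixing}

\begin{proof}[Proof of Theorem \ref{thm mix}]
By density and normalization we may assume that $u_0,u_1\in C_c^\infty(\R)$, with common energy $E$. It suffices to prove the two inequalities with $C\eps$ in place of $\eps$, where $C$ depends only on $p$.

Fix two different values $n,n'$ to which Proposition \ref{prop two} applies, and put $c_n=E/(8n)$. The pairs $(T,b)$ with $|b-c_nT|<L_n$ and $|b-c_{n'}T|<L_{n'}$ form a bounded set, since $c_n\ne c_{n'}$. So there is $L$ such that one of these two inequalities fails whenever $T+|b|\ge L$. Say that $d:=b-c_nT$ satisfies $|d|\ge L_n$.

Take the string, the modes and the signs given by Proposition \ref{prop two} for this $d$. Let $v$ and $u^R$ be as in Proposition \ref{prop limit}, with $a^2=E/(2n)$. Then $E(v)=E$ and $c=c_n$. The numbers $\omega_kT$ are rationally independent, so Kronecker's theorem gives a sequence $R\to\infty$ along which $e^{iR\omega_kT}\to\sigma_k$ for all $k$.

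Choose $\rho_R=1+O(Re^{-R})$ so that $u_0^R:=\rho_R(v+r_R)$ has energy exactly $E$. By the scaling symmetry,
\[
S_Tu_0^R=\rho_R\,u^R(t_R),\qquad t_R=\rho_R^2T .
\]
Since $R(t_R-T)\to0$, Proposition \ref{prop limit} applies. Thus $S_Tu_0^R$ converges in $H^1$ to $a\sum_k\sigma_k\psi_k(\cdot-cT)$, which lies within $\eps$ of $u_1(\cdot-d-cT)=u_1(\cdot-b)$. At the same time $u_0^R\to v$ in $X_p$, and $\|v-u_0\|_{X_p}\le C\eps$.

Fix a large $R$, and approximate $u_0^R$ in $X_4$ by a function $\tilde u_0\in C_c^\infty(\R)$ of energy $E$. The continuity of $S_T:X_4\to H^1$ completes the proof.
\end{proof}

\section{Stability and instability of peakons}\label{sec peak}

This section contains the proof of Theorem \ref{thm peak}. We treat $p=4$ first, because it is used in the case $p>4$.

\subsection{Orbital stability in $X_4$}

The following inequality is a form of the Lyapunov estimates of \cite{LLQ,CDL}.

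\begin{lemma}\label{lem lyap}
If $u\in X_4$ and $|u|$ attains its maximum at $b$, then
\[
\|u-u(b)\varphi(\cdot-b)\|_{H^1}^4+\|u^2-u_x^2\|_{L^2}^2\le E(u)^2-3F(u).
\]
\end{lemma}

\begin{proof}
Let $M=|u(b)|$ and $\phi=u+\mathrm{sgn}(x-b)u_x$. Then
\[
\int\phi^2=E-2M^2=\|u-u(b)\varphi(\cdot-b)\|^2_{H^1},\qquad \int u^2\phi^2=\int u^2(u^2+u_x^2)-M^4 .
\]
Since $\int u^2\phi^2\le M^2(E-2M^2)$, we get
\[
\|u^2-u_x^2\|_{L^2}^2=4\int u^2(u^2+u_x^2)-3F\le4M^2E-4M^4-3F=E^2-3F-(E-2M^2)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop stab}
The peakon is orbitally stable in $X_4$.
\end{proposition}

\begin{proof}
We have $E(\varphi)=2$ and $F(\varphi)=4/3$, so $E^2-3F$ vanishes at $\varphi$. By Theorem A, this quantity never exceeds its initial value. Let $u_0\to\varphi$ in $X_4$. Lemma \ref{lem lyap} shows that, uniformly in $t$, the solution is $H^1$-close to a translate of $\pm\varphi$ and $u^2-u_x^2$ is small in $L^2$. The sign is $+$ by continuity in time.

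Since $\varphi_x^2=\varphi^2$, both $u_x-\varphi_x(\cdot-b)$ and $u_x^2-\varphi_x^2(\cdot-b)$ are small in $L^2$. We conclude with the elementary inequality
\[
(s-s_0)^4\le16(s-s_0)^2+4(s^2-s_0^2)^2,\qquad s\in\R,\quad |s_0|\le1 .\qedhere
\]
\end{proof}

\subsection{Evolution of a steep ramp}

Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi^4=1$. For $W>0$ and $0<\ell<1$, define $r\in C_c^\infty(\R)$ by
\[
r'(x)=W\chi(x/\ell)-W\ell\,\chi(x-1).
\]
On $\Gamma=[0,\ell]$ we have $r'\ge0$ and $\int_\Gamma|r'|^p=C_pW^p\ell$, with $C_4=1$. The function $r$, and its derivative off $\Gamma$, are $O(W\ell)$.

\begin{proposition}\label{prop refl}
Let $v\in C_c^\infty(\R)$ with $v(0)>0$, and let $0<\theta<\pi$. Take $W=e^R$ and $W^4\ell=8R^2$. For large $R$, the solution with datum $v+r$ is smooth on $[0,\theta/R]$, and on this interval
\[
\big\|u(t)-v+(1-\cos Rt)\,v(0)\,\varphi\big\|_{L^\infty}=O(1/R).
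\]
\end{proposition}

\begin{proof}
Let $0\le t\le\theta/R$ and $w_0=v'+r'$. By \eqref{lag t} and \eqref{bounds}, $y=\xi+O(1/R)$, and $(\alpha,\beta/R)$ solves a linear system with coefficients $O(R)$. Hence $|\alpha|\le C(1+|w_0|/R)$, and then
\begin{equation}\label{alpha}
\beta=w_0+O\Big(1+\frac{|w_0|}R\Big),\qquad \alpha=1+\frac{w_0}2\int_0^tU\,dt'+O\Big(t+\frac{t|w_0|}R\Big).
\end{equation}
Off $\Gamma$ this gives $\alpha=1+O(1/R)$ and $\beta=O(1)$, so that $\int_{\R\setminus\Gamma}|\alpha\beta^3|\le C\int\alpha^2\beta^2=O(1)$.

Put $\Sigma=\int_\Gamma\alpha\beta^3d\xi$ and $z=\frac14\int_0^t\Sigma\,dt'=O(1)$. The formula for $Q$ in \eqref{nov} gives $Q=\frac14\Sigma\,\varphi(\xi)+O(1)$. Therefore
\begin{equation}\label{U}
U(t,\xi)=v(\xi)-z(t)\varphi(\xi)+O(1/R).
\end{equation}
The time derivative of $\int_\Gamma\beta^4$ is $4\int_\Gamma g\alpha\beta^3=O(R^2)$, so $\int_\Gamma\beta^4=8R^2+O(R)$. It follows that
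\[
z''=\frac18\int_\Gamma U\beta^4d\xi+\frac34\int_\Gamma g\alpha^2\beta^2d\xi=R^2\big(v(0)-z\big)+O(R).
\]
As $z(0)=0$ and $z'(0)=o(1)$, we get $z=(1-\cos Rt)\,v(0)+O(1/R)$. With \eqref{U}, this proves the estimate.

On $\Gamma$ we now have $\int_0^tU\,dt'=v(0)R^{-1}\sin Rt+O(t/R)\ge c_\theta t$ for some $c_\theta>0$. Since $w_0\ge-C$, \eqref{alpha} gives $\alpha\ge\frac12$ on $\Gamma$ for large $R$. So $u_x=\beta/\alpha$ is bounded for each such $R$, and the solution stays smooth.
\end{proof}

\subsection{Proof of instability}

\begin{proof}[Proof of Theorem \ref{thm peak}]
Stability for $p=4$ is Proposition \ref{prop stab}.

\medskip
{\bf The case $p<4$.} Choose $v\in C_c^\infty(\R)$ close to $\varphi$ in $X_4$, then $\theta$ close to $\pi$, and then $R$ large. The ramp in Proposition \ref{prop refl} tends to zero in $X_p$, and $u(t)$ is uniformly close to $\cos(Rt)\varphi$. So $u$ is uniformly small at $t_1=\pi/(2R)$. At $t_0=\theta/R$, the quantity
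\[
\|u(t_0)+\varphi\|^2_{H^1}=E(u)+2+4u(t_0,0)
\]
is close to $4+4\cos\theta$, and hence is small. This proves (i). It also proves instability, since $\|u(t_1)-\varphi(\cdot-b)\|^2_{H^1}=E(u)+2-4u(t_1,b)$ is close to $4$ for every $b$.

\medskip
{\bf The case $p>4$.} We flatten a steep ramp and then reverse time. For all data within distance $1$ of $\varphi$ in $X_4$, the conservation laws give $|u|\le2$ and $|g|+|Q|\le C_0$, with an absolute constant $C_0$. Choose $v\in C_c^\infty(\R)$ close to $\varphi$ in $X_4$, with $|v'|\le1$. Take $W^4\ell=\delta$, with $\delta$ small and $W$ large. Then $v+r$ is as close to $\varphi$ in $X_4$ as we wish, while $\|r'\|_{L^p}^p\ge C_p\delta W^{p-4}$ is as large as we wish.

Let $u$ be the solution with datum $v+r$, and let $t_0>0$ be small in terms of $C_0$ alone. We apply \eqref{w} along characteristics for $0\le t\le t_0$. On those that start outside $\Gamma$, we have $|w(0)|\le2$ and hence $|w|\le3$. On those that start in $\Gamma$, we have $u\ge\frac12$ and $w\ge-3$. There $\dot w\le-\frac14w^2+C_0$, so
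\[
w(t)\le\min\big\{w(0)+C_0t,\ 4/t+2\sqrt{C_0}\big\}.
\]
Thus $u$ is smooth on $[0,t_0]$, and $\|u_x(t_0)\|_{L^\infty}$ is bounded independently of $v$, $\delta$ and $W$.

By Proposition \ref{prop stab}, $u(t_0)$ is close in $X_4$ to some translate $\varphi(\cdot-b)$. By interpolation it is also close in $X_p$. The solution $u(t_0-t,b-x)$ has the properties stated in (ii).
\end{proof}

\section{Nonexistence of weak solutions}\label{sec non}

A piece of length $\ell$ on which $uu_x$ is positive and of large size $W$ is stretched to a length of order $W^4\ell t^4$. The proof of Theorem \ref{thm non} turns this into a contradiction, and it does so without using characteristics.

\begin{proof}[Proof of Theorem \ref{thm non}]
Let $u$ be a weak solution. By \eqref{nov}, $u_t\in L^1(0,T;L^2)$, so $u$ is continuous on $[0,T]\times\R$. Also $\|g\|_{L^\infty}\in L^1(0,T)$, and $w=u_x$ solves \eqref{w} in distributions, with $u^2w_x$ understood as $(u^2w)_x-2uw^2$.

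Let $\Theta(t,w)$ be a $C^1$ function that is bounded together with its first derivatives. We mollify \eqref{w} in $x$. Since $(u^2)_x$ and $w$ belong to $L^\infty(0,T;L^2)$, the commutator tends to zero in $L^1_{\rm loc}$ by \cite[Lemma II.1]{DL}. The chain rule then gives, in the limit,
\begin{equation}\label{ren}
\partial_t[\Theta(t,w)]+\partial_x[u^2\Theta(t,w)]=\Theta_t+u\left(2w\Theta-\tfrac12w^2\Theta_w\right)+g\Theta_w .
\end{equation}
The identity includes the initial value $\Theta(0,u_{0x})$, because the mollified slopes converge in $L^2$ at each time.

For $\eta>0$ we choose
\[
\Theta=\rho^4,\qquad \rho=\frac{w_+}{1+sw_+},\qquad s=(t+\eta)^2 .
\]
For $w>0$ we have $\Theta_t=-4s'\rho^5$, $w^2\Theta_w=4\rho^5$ and $w-\rho=sw\rho$. Moreover $0\le\Theta_w\le4\rho^3\le4(1+\Theta)$. At points where $u\ge\delta>0$, the first two terms on the right of \eqref{ren} therefore add up to
\[
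2\rho^5(usw-2s')\ge2\Theta\,(\delta s\rho^2-2s'\rho)\ge-\frac{2(s')^2}{\delta s}\,\Theta=-\frac8\delta\,\Theta .
\]
At such points the right side of \eqref{ren} is at least $-k(t)(1+\Theta)$, where $k=8/\delta+4\|g\|_{L^\infty}$ is integrable and does not depend on $\eta$.

Let $u_0(x_0)\ne0$. Replacing $u$ by $-u$ if necessary, we assume that $u_0(x_0)>0$. Put
\[
\phi(t,x)=\phi_0\big(|x-x_0|-t\sup u^2\big),
\]
where $\phi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Then $\phi_t+u^2\phi_x\ge0$. For small $\delta$ and $T_0$, we have $u\ge\delta$ on the support of $\phi$ for $t\le T_0$.

By \eqref{ren}, the function $Y(t)=\int\phi\,\Theta\,dx$ satisfies $Y'\ge-k(C+Y)$ on $[0,T_0]$. Since $\Theta\le s^{-4}$, we have $Y(T_0)\le CT_0^{-8}$. Gronwall's inequality thus bounds $Y(0)$ independently of $\eta$. Letting $\eta\to0$, we obtain
\[
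\int_{|x-x_0|\le\delta}(u_{0x})_+^4\,dx<\infty ,
\]
which is the first claim.

Now let $2\le p<4$. Every nonzero datum in $X_p$ that admits a weak solution belongs to one of the countably many sets
\[
\big\{u\in X_p:\ |u|\ge1/n\text{ on }K,\ \|(uu_x)_+\|_{L^4(K)}\le n\big\},
\]
where $n\in\mathbb N$ and $K$ is a nondegenerate compact interval with rational endpoints. Each of these sets is closed by Fatou's lemma. Let $x_0$ be the midpoint of $K$. The functions
\[
v\pm\eps(x-x_0)_+^{3/4}e^{-x},\qquad v\in C_c^\infty(\R),\quad \pm v(x_0)>0,\quad \eps>0,
\]
are dense in $X_p$, and none of them belongs to the set. So each set is nowhere dense, which proves the second claim.
\end{proof}

\end{document}
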